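\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{+}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eo}{\mathrm{eo}}
\newcommand{\df}{\coloneqq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multiple $q$-zeta values and a conjugation]
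{Multiple $q$-zeta values\\ and a conjugation in the free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirose, Maesaka and Watanabe proved Bachmann's conjectures on multiple
$q$-zeta values with the help of recursively defined words, for which van
Ittersum found a closed formula. We give a short, self-contained proof of this
formula together with the $q$-series identities it encodes. The proof rests on
one observation: two ordered products in the free algebra on two letters are
conjugate, factor by factor.
\end{abstract}
\maketitle

\section{Introduction}

The derivative of the Eisenstein series of weight two is a multiple of
$\sum m^2n\,q^{mn}$. Think of this as a sum over the partitions having a single
part~$n$, of multiplicity~$m$. The summand involves both the part and the
multiplicity. The part can be removed from it if we admit partitions with two
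different parts (see \cite[Section~5.4]{vI}):
\[
 \sum_{m,n\geq1}m^2n\,q^{mn}
 =\sum_{m,n\geq1}\frac{2m^3+3m^2+m}{6}\,q^{mn}
 -\!\!\sum_{\substack{m_1,m_2\geq1\\0<n_1<n_2}}\!\!(2m_1m_2+m_2^2)\,q^{m_1n_1+m_2n_2}.
\]
More generally, let $\epsilon\in\{0,1\}$ and $r\geq1$. For a polynomial $P$ over
$\QQ$ in $m_1,\dots,m_r$ and $n_1,\dots,n_r$, divisible by~$m_r^\epsilon$, put
\[
 \Psi^\epsilon(P)\df\sum_{\substack{m_1,\dots,m_r\geq1-\epsilon\\0<n_1<\dots<n_r}}
 P\;q^{m_1n_1+\dots+m_rn_r}.
\]
The following statements were conjectured by Bachmann (see
\cite[Conjecture~4.3]{Ba} and \cite[Section~1]{HMW}) and proved by Hirose,
Maesaka and Watanabe~\cite{HMW}. We use the formulation of
\cite[Theorem~1.1]{vI}; in each span, $r$ is allowed to vary.

\begin{theorem}\label{thm:span}\mbox{}
\begin{enumerate}[{\upshape(i)}]
\item The series $\Psi^0(P)$ span the same $\QQ$-vector space as those with
$P\in\QQ[m_1,\dots,m_r]$.
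\item The series $\Psi^1(P)$ with $P\in m_r\QQ[m_1,\dots,m_r]$ span the same
space as the series $\Psi^0(P)$ with $P\in m_1\cdots m_r\QQ[m_1,\dots,m_r]$.
\end{enumerate}
\end{theorem}

The proof in \cite{HMW} associates with each $\bc\in\Zp^{2r}$ a sequence of
finite sums $\xi^\epsilon_N(\bc)$ and a recursively defined element
$\EE_\epsilon(\bc)$ of $\fh\df\ZZ\langle x,y\rangle$; both are recalled in
Section~\ref{sec:prelim}. It shows that
$\xi^\epsilon_N(\bc)=Z_N(\EE_\epsilon(\bc))$, where $Z_N$ is the linear map on
$\ZZ+y\fh$ with $Z_N(1)=1$ and
\begin{equation}\label{eq:ZN}
 Z_N(yx^{d_1-1}\cdots yx^{d_s-1})\df\sum_{0<n_1<\dots<n_s<N}\ \prod_{j=1}^s
 \frac{q^{n_j}}{(1-q^{n_j})^{d_j}}\,.
\end{equation}
Van Ittersum \cite{vI} made this explicit by expressing the generating series
of the $\EE_\epsilon(\bc)$ as an entry of an inverse matrix. We now describe
that matrix.

Fix $\epsilon$, let $t_1,t_2,\dots$ be central variables, and put
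\[
 z\df x^\epsilon(x-1),\qquad p(s,t)\df1-xs-xt+xst .
\]
Let $S=\{i_1<\dots<i_{2j}\}\subset\Zp$. We say that $i_a$ has
\emph{position}~$a$, and we write $\bt_S\df\prod_{i\in S}t_i$ and
$\bt_S^{\bc}\df\prod_a t_{i_a}^{c_a}$. A \emph{domino} of $S$ is a pair
$\{i_a,i_{a+1}\}$. It is \emph{odd--even} for odd~$a$ and \emph{even--odd} for
even~$a$. The set $\TT(S)$ of \emph{partial domino tilings} consists of the
disjoint unions $A$ of dominoes in which no two odd--even dominoes fill four
consecutive positions. Such an $A$ has $\kappa(A)\df|A|/2$ dominoes, of which
$\eo(A)$ are even--odd. With the convention $t_{i_0}=t_{i_{2j+1}}=0$, define
\begin{gather*}
 L_S\df\prod_{a=0}^{j}p(t_{i_{2a}},t_{i_{2a+1}}),\qquad
 M_S\df\prod_{a=1}^{j}p(t_{i_{2a-1}},t_{i_{2a}}),\\
 R_{S\setminus A,S}\df(-1)^{\eo(A)}z^{\kappa(A)}\,\bt_A\,M_{S\setminus A}
 \qquad(A\in\TT(S)),
\end{gather*}
and $R_{T,S}\df0$ for all other~$T$. Let $\UU(r)$ be the set of subsets of
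$[2r]\df\{1,\dots,2r\}$ whose complement is a disjoint union of dominoes
of~$[2r]$. Consider the matrices, indexed by~$\UU(r)$,
\[
 L\df\operatorname{diag}(L_S),\qquad R\df(R_{T,S}),\qquad
 \Delta\df\frac{L-R}{x-1},\qquad \sC_r\df\Delta L^{-1}.
\]
By Lemma~\ref{lem:entries}, the entries of $\Delta$ are polynomials and
$1+y\,\sC_r$ is invertible. By Remark~\ref{rem:same}, $\sC_r$ is the matrix of
the same name in~\cite{vI}.

\begin{theorem}\label{thm:main}
Let $\epsilon\in\{0,1\}$ and $r\geq1$, and put
$\Gamma_r\df\bigl[(1+y\,\sC_r)^{-1}\bigr]_{\emptyset,[2r]}$. Then
\begin{enumerate}[{\upshape(i)}]\itemsep4pt
\item $\displaystyle\sum_{\bc\in\Zp^{2r}}\EE_\epsilon(\bc)\,\bt_{[2r]}^{\bc}=\Gamma_r$;
\item $\displaystyle\sum_{\bc\in\Zp^{2r}}\xi^\epsilon_N(\bc)\,\bt_{[2r]}^{\bc}=Z_N(\Gamma_r)$
for every $N\geq1$.
\end{enumerate}
\end{theorem}

Part~(i) is \cite[Theorem~1.2]{vI}. Part~(ii) is what turns it into a statement
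about $q$-series, and for this \cite{vI} relies on \cite[Theorem~3.7]{HMW}. For
$r=1$ one finds
\[
 \Delta=\begin{pmatrix}0&-x^\epsilon t_1t_2\\0&x\,t_1t_2\end{pmatrix},\qquad
 \Gamma_1=yx^\epsilon t_1t_2\,\bigl((1-xt_1)(1-xt_2)+yx\,t_1t_2\bigr)^{-1}.
\]

The existing proof of Theorem~\ref{thm:main} has three stages. The difficulty
lies in the first, a recurrence in~$N$ for the finite sums
\cite[Theorem~3.4]{HMW}. There the sums receive a second truncation parameter.
The recurrence, tilings included, is written down in advance and verified by
induction on that parameter, the sums over tilings being regrouped in four
cases. In the second stage another induction compares this recurrence with the
recursion for the words. In the third, that recursion is solved
\cite[Section~3]{vI}.

We replace the first stage by one identity in two non-commuting letters $X$
and~$Y$. The sums $\xi_N^\epsilon(\bc)$ are the coefficients of an ordered
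product with $N-1$ factors. After suitable substitutions, the product for $N+1$
is, apart from its two ends, conjugate to the product for~$N$ under
\[
 g=1+z\,YX,
\]
and this holds for each factor separately (Lemma~\ref{lem:conj}). No identity
between sums over tilings has to be proved: the tilings appear only at the end,
as labels for the terms in an expansion. Part~(ii), and with it
Theorem~\ref{thm:span}, then follows without any use of the recursively defined
words, so the second stage is not needed. The third shrinks to the remark that
the recursion is the coefficientwise form of one linear equation with matrix
$L+y\Delta$. We use no result of \cite{HMW} or~\cite{vI}.

What is new here is the conjugation and the way it produces the tilings. The
finite sums and the strategy of passing from $N$ to $N+1$ come from \cite{HMW},
which builds on the work of Hirose, Maesaka, Seki and Watanabe~\cite{HMSW}. The
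scalar identity~\eqref{eq:split} occurs, in an equivalent form, in the proof of
\cite[Theorem~3.4]{HMW}. That the recurrence leads to part~(ii) through a
product of matrices is observed in \cite[Proposition~5.2, Remark~5.4]{vI}, and
our proof of part~(i) is the comparison of coefficients of
\cite[Proposition~3.3]{vI}, carried out without denominators. Conjugating an
ordered product factor by factor is a familiar device in integrable systems,
where it is called a gauge transformation.

Section~\ref{sec:prelim} contains the definitions. The conjugation is
established in Section~\ref{sec:conj}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:solving}. In Section~\ref{sec:qseries} we let $N\to\infty$ and
obtain Theorem~\ref{thm:span}, with the bounds on weight and depth of
\cite[Theorem~1.5]{vI}.

\section{Preliminaries}\label{sec:prelim}

We write $\Zp$ for the positive integers and $|\bc|$ for the sum of the entries
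of a tuple~$\bc$. The index $\epsilon$ is usually suppressed. For $n\geq1$ put
\[
 x_n\df\frac1{1-q^n},\qquad z_n\df x_n^\epsilon(x_n-1)=q^nx_n^{1+\epsilon}.
\]

\subsection{The finite sums}
Let $\bc=(\ell_1,k_1,\dots,\ell_r,k_r)\in\Zp^{2r}$ and
\[
 (\nu_1,\dots,\nu_\ell)\df(0^{\ell_1-1},k_1,\dots,0^{\ell_r-1},k_r),
\]
where exponents denote repetition. For $N\geq1$, the sums of
\cite[Section~3.1]{HMW} are
\begin{equation}\label{eq:xi}
 \xi_N(\bc)\df\sum_J\
 \sum_{\substack{0<n_1\leq\dots\leq n_\ell<N\\ n_j<n_{j+1}\text{ if }j\notin J}}\
 \prod_{j\in J}x_{N-n_j}\prod_{j\notin J}q^{n_j}x_{n_j}^{\nu_j+\epsilon}\ \in\QQ(q).
\end{equation}
For $\epsilon=0$ the set $J$ equals $\{j\mid\nu_j=0\}$, and for $\epsilon=1$ it
runs over all subsets of $\{j\mid\nu_j=0\}$. We set $\xi_N(\emptyset)\df1$.

\subsection{The matrices}
A subset of $[2r]$ belongs to $\UU(r)$ if and only if its cardinality is even
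and each of its elements has the same parity as its position. Removing dominoes
changes positions by even numbers. Hence $S\setminus A\in\UU(r)$ whenever
$S\in\UU(r)$ and $A\in\TT(S)$. We write $\Pi_S\df\prod_{i\in S}(1-xt_i)$ and
note that
\begin{equation}\label{eq:p}
 p(s,t)=(1-xs)(1-xt)-x(x-1)\,st .
\end{equation}

\begin{lemma}\label{lem:entries}
Let $I$ be the ideal of $\ZZ[x][[t_1,\dots,t_{2r}]]$ generated by the $t_it_j$
with $i$ odd and $j$ even. The entries of $\Delta$ and $\sC_r$ lie in
$x^\epsilon I$. In particular, $1+y\,\sC_r$ has the inverse
$\sum_{s\geq0}(-y\,\sC_r)^s$ over $\fh[[t_1,\dots,t_{2r}]]$.
\end{lemma}

\begin{proof}
The two elements of a domino of $S\in\UU(r)$ have opposite parity. So, modulo
$zI$, we have $L_S\equiv\Pi_S\equiv M_S=R_{S,S}$ by~\eqref{eq:p}, and the
off-diagonal entries of $R$ vanish. This proves the claim for~$\Delta$. It
follows for $\sC_r$ because each $L_S$ has constant term~$1$.
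\end{proof}

\begin{remark}\label{rem:same}
In \cite{vI} the entry of $(1-x)\,\sC_r$ at $(S\setminus A,S)$ is defined as
\[
 (-1)^{\eo(A)}x^{(\epsilon-1)\kappa(A)}\,\eta_A\,
 \mathsf P_{S\setminus A}/\mathsf P^*_S-\delta_{A,\emptyset}.
\]
Here $\eta_A=(x(x-1))^{\kappa(A)}\bt_A/\Pi_A$, and $\mathsf P_S$ and
$\mathsf P_S^*$ are the products of $1-\eta_D$ over the odd--even and the
even--odd dominoes $D$ of~$S$, respectively. By \eqref{eq:p} we have
$\mathsf P_S=M_S/\Pi_S$ and $\mathsf P^*_S=L_S/\Pi_S$. The factors $\Pi$ cancel
and leave $R_{S\setminus A,S}/L_S-\delta_{A,\emptyset}$, as in our definition.
\end{remark}

\subsection{The recursion for the words}
This subsection is needed only for Theorem~\ref{thm:main}(i). For
$A\in\TT([2r])$ and $B\subseteq[2r]\setminus A$, let $\alpha(B)$ count those of
the sets $\{1\},\{2,3\},\dots,\{2r-2,2r-1\},\{2r\}$ that meet~$B$, and let
$\beta_A(B)$ count the odd--even dominoes of $[2r]\setminus A$ that meet~$B$.
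Let $\bc_{A,B}$ be the tuple $\bc$ with the entries in $B$ lowered by~$1$ and
the entries in $A$ deleted.

\begin{definition}\label{def:E}
Put $\EE(\emptyset)\df1$. For $r\geq1$ and $\bc\in\Zp^{2r}$, define
$\EE(\bc)=\EE_\epsilon(\bc)$ by
\begin{align*}
 \sum_B(-1)^{|B|}\,\EE(\bc_{\emptyset,B})\,x^{\alpha(B)}
 &=\sum_B(-1)^{|B|}\,\EE(\bc_{\emptyset,B})\,y\,
   \frac{x^{\beta_\emptyset(B)}-x^{\alpha(B)}}{x-1}\\
 &\quad+\sum_{A\neq\emptyset}\sum_B(-1)^{\eo(A)+|B|}\,\EE(\bc_{A,B})\,y\,
   \frac{z^{\kappa(A)}x^{\beta_A(B)}}{x-1}\,.
\end{align*}
Here $B$ runs over the subsets of $\{i\mid c_i>1\}$, and $A$ over the tilings in
$\TT([2r])$ contained in $\{i\mid c_i=1\}$.
\end{definition}

The term $B=\emptyset$ on the left is $\EE(\bc)$, and all other nonzero terms
involve tuples with a smaller sum. Expanding the two quotients in powers of~$x$,
as a geometric sum and by the binomial theorem, gives the recursion as printed
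in \cite[Definition~3.6]{HMW} and \cite[Definition~2.2]{vI}.

\section{Conjugating the product}\label{sec:conj}

Let $\cA\df\QQ(q)\langle\!\langle X,Y\rangle\!\rangle$ be the algebra of power
series in two new non-commuting letters. We write $\equiv$ for congruence modulo
the left ideal~$\cA Y$. Thus we disregard words ending in~$Y$, and congruences
may be multiplied on the left.

\subsection{The ordered product}
For $u,v\in\cA$ put
\[
 a_n\df(1-x_nY)^{-1},\qquad
 K_n(u,v)\df1+\epsilon\,q^nx_nY+z_n\,u\,(1-x_nX)^{-1}\,v,
\]
and let
\[
 \Phi_N(u,v)\df a_{N-1}K_1(u,v)\cdot a_{N-2}K_2(u,v)\cdots a_1K_{N-1}(u,v),
\]
so that $\Phi_1=1$.

\begin{lemma}\label{lem:expand}
With $\bc=(\ell_1,k_1,\dots,\ell_j,k_j)$ running over $\Zp^{2j}$ for all
$j\geq0$,
\[
 \Phi_N(u,v)\equiv\sum_{\bc}\xi_N(\bc)\;
 Y^{\ell_1-1}uX^{k_1-1}v\cdots Y^{\ell_j-1}uX^{k_j-1}v .
\]
\end{lemma}

\begin{proof}
Multiply out, treating $Y$ and the $uX^{k-1}v$ as symbols. The factor $a_{N-n}$
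supplies any number of symbols~$Y$, each of weight $x_{N-n}$. The factor $K_n$
then supplies at most one symbol: either $Y$, of weight $\epsilon q^nx_n$, or
$uX^{k-1}v$, of weight $q^nx_n^{k+\epsilon}$. Terms whose last symbol is $Y$ lie
in~$\cA Y$. In any other term, let the $i$th symbol come from
$a_{N-n_i}K_{n_i}$, and let $J$ be the set of $i$ for which it comes from
$a_{N-n_i}$. These are the summation data and the weights of~\eqref{eq:xi}.
\end{proof}

\subsection{The conjugation}
For the rest of this section we fix $N\geq1$ and specialise $x=x_N$, so that
$z=z_N$. Put
\begin{alignat*}{2}
 g&\df1+zYX,&\qquad V&\df1-xX-xY+xXY,\\
 h&\df(1+zXY)^{-1},&\qquad U&\df Y\,(h-xYh-xhX+xYhX)\,X .
\end{alignat*}
Since $gY=Yh^{-1}$ and $Xg=h^{-1}X$, we have
\begin{equation}\label{eq:gh}
 g\cdot YhX=YX=YhX\cdot g .
\end{equation}

\begin{lemma}\label{lem:conj}
If $m,n\geq1$ and $m+n=N$, then
\[
 K_n(YX,V)\,a_m=g\cdot a_m\,K_n(U,g)\cdot g^{-1}.
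\]
\end{lemma}

\begin{proof}
Let $\phi(s)\df(1+\epsilon q^nx_ns)/(1-x_ms)$. We claim that, in commuting
variables $s$ and~$t$,
\begin{equation}\label{eq:split}
 \frac{z_n\,p(s,t)}{(1-x_ms)(1-x_nt)}=z\,\phi(s)+f(t)
\end{equation}
for some $f\in\QQ(q)[[t]]$. Indeed, $p(s,t)=x\bigl((1-s)(1-t)-q^N\bigr)$. At
$s=1/x_m=1-q^m$ we therefore have
\[
 p(s,t)=\frac{xq^m}{x_n}\,(1-x_nt),\qquad 1+\epsilon q^nx_ns=(x_n/x)^\epsilon .
\]
So $z_np(s,t)/(1-x_nt)$ and $z(1+\epsilon q^nx_ns)$ take the same value
$q^Nx\,x_n^\epsilon$ there. Both have degree at most one in~$s$, hence their
difference is of the form $(1-x_ms)f(t)$. This is~\eqref{eq:split}.

Apply to \eqref{eq:split} the linear maps $s^it^j\mapsto X^jY^i$ and
$s^it^j\mapsto Y^i(YhX)X^j$. They give
\begin{align*}
 z_n\,(1-x_nX)^{-1}\,V\,a_m&=z\,\phi(Y)+f(X),\\
 z_n\,a_m\,U\,(1-x_nX)^{-1}&=z\,\phi(Y)\,YhX+YhX\,f(X).
\end{align*}
Inserting these in the definition of $K_n$ and using \eqref{eq:gh}, we obtain
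\begin{align*}
 K_n(YX,V)\,a_m&=\phi(Y)+YX\bigl(z\,\phi(Y)+f(X)\bigr)\\
 &=g\,\phi(Y)+YXf(X),\\[3pt]
 a_m\,K_n(U,g)&=\phi(Y)+\bigl(z\,\phi(Y)\,YhX+YhX\,f(X)\bigr)\,g\\
 &=\phi(Y)\,g+g^{-1}\,YXf(X)\,g .
\end{align*}
Conjugating the second result by $g$ gives the first.
\end{proof}

\begin{proposition}\label{prop:step}
We have $(1-xY)\,\Phi_{N+1}(YX,V)\equiv g\,\Phi_N(U,g)$.
\end{proposition}

\begin{proof}
The factor $1-xY$ cancels the initial $a_N$ of $\Phi_{N+1}$. By
Lemma~\ref{lem:conj}, what remains is
\[
 \prod_{n=1}^{N-1}\bigl(K_n(YX,V)\,a_{N-n}\bigr)\cdot K_N(YX,V)
 =g\,\Phi_N(U,g)\,g^{-1}K_N(YX,V).
\]
As $V\equiv1-xX$, we have $K_N(YX,V)\equiv1+zYX=g$.
\end{proof}

\subsection{From the words to the tilings}
For $S\subset\Zp$ of even cardinality put
$\Xi_{S,N}\df\sum_{\bc\in\Zp^{|S|}}\xi_N(\bc)\,\bt_S^{\bc}$. Reading
Proposition~\ref{prop:step} word by word gives the recurrence of
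\cite[Corollary~3.5]{HMW}.

\begin{corollary}\label{cor:rec}
At $x=x_N$ we have
\[
 \Xi_{S,N+1}\,L_S=\sum_{A\in\TT(S)}\Xi_{S\setminus A,N}\,R_{S\setminus A,S}.
\]
\end{corollary}

\begin{proof}
Let $\pi$ be the linear map on $\cA$, applied termwise, which sends the word
$Y^{c_1}X^{c_2}\cdots X^{c_{|S|}}$ with $\bc\in\Zp^{|S|}$ to $\bt_S^{\bc}$ and
all other words to~$0$. It vanishes on~$\cA Y$, and it records the lengths of
the \emph{runs} of a word, that is, of its maximal strings of equal letters. We
apply $\pi$ to both sides of Proposition~\ref{prop:step}, expanded by
Lemma~\ref{lem:expand}.

The left-hand side is congruent to
\[
 \sum_{\bc}\xi_{N+1}(\bc)\,(1-xY)\,Y^{c_1}X^{c_2}\,V\,Y^{c_3}X^{c_4}\,V\cdots
 Y^{c_{2j-1}}X^{c_{2j}}\,V,
\]
where the last $V$ may be replaced by $1-xX$. Now $1-xY$, the inner factors~$V$
and $1-xX$ only lengthen existing runs, and under $\pi$ they become the factors
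of~$L_S$. This gives $\Xi_{S,N+1}L_S$.

On the right-hand side, $Y^{\ell-1}UX^{k-1}$ is the image of
$s^\ell t^k\,p(s,t)$ under $s^at^b\mapsto Y^ahX^b$. So this side is congruent to
$\sum_{\bc}\mu(\bc)\,W_{\bc}$, where, for $\bc\in\Zp^{2j}$,
\[
 W_{\bc}\df g\;Y^{c_1}hX^{c_2}\;g\;Y^{c_3}hX^{c_4}\;g\cdots
 Y^{c_{2j-1}}hX^{c_{2j}}\;g
\]
and $\mu(\bc)$ is the coefficient of $\bt_T^{\bc}$ in $\Xi_{T,N}M_T$, for any
set $T$ with $2j$ elements. Expand $g=1+zYX$ and $h=\sum_{i\geq0}(-zXY)^i$. Each
letter inserted by $g$ or $h$ differs from its neighbours, and so forms a run by
itself. In a term with $|S|$ runs, label the runs in order by the elements
of~$S$, and let $A$ be the set of labels of the inserted runs. Each $g$
contributes to $A$ at most one odd--even domino, of weight~$z$. Each $h$
contributes a string of even--odd dominoes, each of weight~$-z$. Different
contributions are separated by one of the $2j$ original runs.

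On the other hand, a subset of $S$ lies in $\TT(S)$ precisely when each of its
maximal blocks of consecutive positions is a single odd--even domino or a string
of even--odd dominoes. Hence the sets $A$ which occur are the tilings with
$|S\setminus A|=2j$, each occurring once, and
\[
 \pi(W_{\bc})=\sum_{\substack{A\in\TT(S)\\|S\setminus A|=2j}}
 (-1)^{\eo(A)}z^{\kappa(A)}\,\bt_A\,\bt_{S\setminus A}^{\bc}.
\]
Multiplying by $\mu(\bc)$ and summing over $\bc$ gives the right-hand side of
the corollary.
\end{proof}

For instance, the word $YXYX$ arises from $W_{(1,1)}=g\,YhX\,g$ in three ways,
which correspond to the tilings $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$ of~$[4]$. It
does not arise from $W_\emptyset=g$, and accordingly $[4]\notin\TT([4])$.
Adjacent odd--even dominoes are excluded because $g$ is linear in~$YX$.

\section{Solving the recursions}\label{sec:solving}

Row vectors are indexed by $\UU(r)$, and $e_\emptyset$ is the unit vector
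at~$\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\GG_S\df\sum_{\bc\in\Zp^{|S|}}\EE(\bc)\,\bt_S^{\bc}$ and
$\GG\df(\GG_S)_S$. We claim that
\begin{equation}\label{eq:linear}
 \GG\,(L+y\Delta)=e_\emptyset .
\end{equation}
The entry at $\emptyset$ says $\GG_\emptyset=1$. The entry at $S\neq\emptyset$
says
\[
 \GG_S\,L_S=\GG_S\,y\,\frac{M_S-L_S}{x-1}
 +\sum_{\emptyset\neq A\in\TT(S)}\GG_{S\setminus A}\,y\,\frac{R_{S\setminus A,S}}{x-1}\,,
\]
and after renaming the variables we may take $S=[2j]$. Each non-constant term of
$p$ contains $x$ exactly once, so
\[
 L_S=\sum_{B\subseteq S}(-1)^{|B|}x^{\alpha(B)}\bt_B,\qquad
 M_{S\setminus A}=\sum_{B\subseteq S\setminus A}(-1)^{|B|}x^{\beta_A(B)}\bt_B .
\]
Moreover, $\GG_{S\setminus A}\,\bt_A\bt_B$ is the sum of
$\EE(\bc_{A,B})\,\bt_S^{\bc}$ over the $\bc\in\Zp^{2j}$ which equal $1$ on $A$
and exceed $1$ on~$B$. The coefficient of $\bt_S^{\bc}$ in the entry at $S$ is
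thus, term by term, the equation of Definition~\ref{def:E}. This
proves~\eqref{eq:linear}. Multiplying on the right by $L^{-1}$, which fixes
$e_\emptyset$, gives $\GG\,(1+y\,\sC_r)=e_\emptyset$, and so
$\GG_{[2r]}=\Gamma_r$.

(ii) Let $\Xi_N\df(\Xi_{S,N})_S$, and write $\sC_r(x_n)$ for $\sC_r$ at $x=x_n$.
We have $\Xi_1=e_\emptyset$ and $RL^{-1}=1-(x-1)\,\sC_r$. By
Corollary~\ref{cor:rec},
\[
 \Xi_N=e_\emptyset\prod_{n=1}^{N-1}\bigl(1-(x_n-1)\,\sC_r(x_n)\bigr),
\]
with $n$ increasing from left to right. By \eqref{eq:ZN}, for polynomials
$f_1,\dots,f_s$,
\[
 Z_N\bigl(yf_1(x)\cdots yf_s(x)\bigr)
 =\sum_{0<n_1<\dots<n_s<N}\ \prod_{j=1}^s(x_{n_j}-1)\,f_j(x_{n_j}).
\]
Multiplying out the product therefore gives
$\Xi_N=e_\emptyset\,Z_N\bigl(\sum_{s\geq0}(-y\,\sC_r)^s\bigr)$, whose entry at
$[2r]$ is $Z_N(\Gamma_r)$.
\end{proof}

\section{\texorpdfstring{Identities of $q$-series}{Identities of q-series}}
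\label{sec:qseries}

It remains to pass to the limit, which we do as in \cite{HMW,vI}. The model of
Hirose, Maesaka and Watanabe and the Bradley--Zhao model are given by
\begin{align*}
 \zeta_q^\dagger(0^{\ell_1-1},k_1,\dots,0^{\ell_r-1},k_r)
 &\df\!\!\sum_{0=n_0<\dots<n_r}\,\prod_{j=1}^r
 \binom{n_j-n_{j-1}+\ell_j-2}{\ell_j-1}q^{n_j}x_{n_j}^{k_j},\\
 \zeta_q^{\mathrm{BZ}}(d_1,\dots,d_s)
 &\df\!\!\sum_{0<n_1<\dots<n_s}\,\prod_{j=1}^sq^{n_j(d_j-1)}x_{n_j}^{d_j}
 \qquad(d_s\geq2).
\end{align*}

\begin{corollary}\label{cor:limit}
Let $r\geq1$ and $\bc=(\ell_1,k_1,\dots,\ell_r,k_r)\in\Zp^{2r}$. Write the
coefficient of $\bt_{[2r]}^{\bc}$ in $\Gamma_r$ as
$\sum_{\bd}\lambda^\epsilon_{\bd}\,yx^{d_1-1}\cdots yx^{d_s-1}$ with
$\lambda^\epsilon_{\bd}\in\ZZ$. If $\lambda^\epsilon_{\bd}\neq0$, then
\[
 d_1,\dots,d_s\geq1+\epsilon,\qquad
 1\leq s\leq\min\Bigl(\sum_j\ell_j,\sum_jk_j\Bigr),\qquad
 |\bd|\leq|\bc|-(1-\epsilon)r .
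\]
Moreover,
\begin{align*}
 \zeta_q^\dagger(0^{\ell_1-1},k_1,\dots,0^{\ell_r-1},k_r)
 &=\sum_{\bd}\lambda^0_{\bd}\,\zeta^\dagger_q(\bd),\\
 \zeta_q^{\mathrm{BZ}}(1^{\ell_1-1},k_1+1,\dots,1^{\ell_r-1},k_r+1)
 &=\sum_{\bd}(-1)^{|\bc|-|\bd|}\lambda^1_{\bd}\,\zeta^{\mathrm{BZ}}_q(\bd).
\end{align*}
\end{corollary}

\begin{proof}
The words with $s$ letters $y$ come from $(-y\,\sC_r)^s$, and $s\geq1$ because
$\Gamma_r$ is an off-diagonal entry. The first two conditions thus follow from
Lemma~\ref{lem:entries}. For the third, let $x$ and $y$ have degree~$1$ and the
$t_i$ degree~$-1$. All terms of $p(t_i,t_j)$ have degree at most~$0$, and hence
so do those of $M_T$ and $L_S^{-1}$. The terms of $z^{\kappa(A)}\bt_A$ have
degree at most $(\epsilon-1)\kappa(A)$, and the same follows for the entry of
$y\,\sC_r$ at $(S\setminus A,S)$. In a product of entries leading from
$\emptyset$ to $[2r]$, the numbers $\kappa(A)$ sum to~$r$. So
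$|\bd|-|\bc|\leq(\epsilon-1)r$.

Now let $N\to\infty$ in Theorem~\ref{thm:main}(ii), in the $q$-adic topology. If
$\epsilon=0$, every term of \eqref{eq:xi} is divisible by $q^{n_\ell}$, and
$x_{N-n_j}=1+O(q^{N-n_j})$ with $n_j\leq n_\ell$. Modulo $q^N$ we may therefore
replace each $x_{N-n_j}$ by~$1$. Summing over the $n_j$ with $j\in J$ produces
the binomial coefficients in $\zeta_q^\dagger$, and the first identity follows.

If $\epsilon=1$, both sides are rational functions of~$q$, and we first replace
$q$ by~$q^{-1}$. This turns $x_n$ into $-q^nx_n$, and $q^nx_n^d$ into
$(-1)^dq^{n(d-1)}x_n^d$. A term of \eqref{eq:xi} with some $j\in J$ becomes
divisible by $q^{N-n_j}q^{n_\ell}$, hence by~$q^N$. The terms with $J=\emptyset$
converge to $(-1)^{|\bc|}$ times the left-hand side of the second identity.
Likewise \eqref{eq:ZN} converges to $(-1)^{|\bd|}\zeta_q^{\mathrm{BZ}}(\bd)$, as
$d_s\geq2$.
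\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Since $q^nx_n^k=\sum_{m\geq1}\binom{m+k-2}{k-1}q^{mn}$, the series
$\zeta_q^\dagger(0^{\ell_1-1},k_1,\dots,0^{\ell_r-1},k_r)$ is the image under
$\Psi^0$ of
\[
 \prod_{j=1}^r\binom{m_j+k_j-2}{k_j-1}\binom{n_j-n_{j-1}+\ell_j-2}{\ell_j-1}.
\]
These products form a basis of $\QQ[m_1,\dots,m_r,n_1,\dots,n_r]$, and those
with all $\ell_j=1$ involve only the~$m_j$. So the first identity of
Corollary~\ref{cor:limit} gives~(i).

Since $q^{n(d-1)}x_n^d=\sum_{m\geq0}\binom m{d-1}q^{mn}$, the series
$\zeta_q^{\mathrm{BZ}}(\bd)$ is the image under $\Psi^1$ of
$\prod_{j=1}^s\binom{m_j}{d_j-1}$. The products with $d_s\geq2$ form a basis of
$m_s\QQ[m_1,\dots,m_s]$. Those with all $d_j\geq2$ form a basis of
$m_1\cdots m_s\QQ[m_1,\dots,m_s]$, on which $\Psi^1$ and $\Psi^0$ agree. So the
second identity gives~(ii).
\end{proof}

\end{document}
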